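\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cvec}{\mathbf{Vec}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\End}{End}

\begin{document}
\title[Decomposition without finite-dimensionality]{Decomposition of persistence modules without finite-dimensionality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a persistence module over a small category is a direct sum of modules with local endomorphism rings as soon as certain subspaces, defined by its endomorphisms, satisfy the descending chain condition. This covers pointwise finite-dimensional, $\Sigma$-pure-injective and lower semicontinuous q-tame modules. The chain condition on cyclic submodules over the endomorphism ring is not sufficient, which answers a question of Angeleri H\"ugel and Saor\'in. Applications include a local criterion for decomposition into boxes in any number of parameters, which settles a conjecture of Botnan, Lebovici and Oudot, and block decompositions over arbitrary convex regions.
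\end{abstract}
\maketitle

\section{Introduction}
Fix a field $k$ and a small category $\cC$. A \emph{persistence module} is a functor $M$ from $\cC$ to the category $\cvec$ of $k$-vector spaces. Botnan and Crawley-Boevey \cite[Theorem 1.1]{BCB} showed that if all the spaces $M_x$ are finite-dimensional, then $M$ is a direct sum of indecomposables with local endomorphism rings. From this they derived interval and block decompositions in one and two parameters.

Modules coming from topology need not be pointwise finite-dimensional. For a continuous function $h$ on a compact polyhedron, the homology of an interlevel set $h^{-1}(s,t)$ can have infinite dimension. What remains true is that each class comes from a smaller interlevel set, along a map of finite rank. Accordingly, we say that $M$ is \emph{generated in finite rank} if each $M_x$ is the sum of the images of those structure maps $M_\alpha\colon M_y\to M_x$ which have finite rank. Pointwise finite-dimensional modules have this property, since $\alpha$ may be an identity.

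Our decomposition theorem needs much less. An \emph{element} of $M$ is a vector in one of the spaces $M_x$, the object $x$ being part of the data. For $m\in M_x$ and a finite set $F$ of elements of $M$, put
\[
\cO(m;F)=\{\theta(m)\mid \theta\in\End(M),\ \theta(f)=0\text{ for all }f\in F\}\subseteq M_x .
\]
We call these subspaces \emph{orbit spaces}. We say that $M$ is \emph{orbit-artinian} if, for each $x$, every descending chain of orbit spaces in $M_x$ is eventually constant.

\subsection{Contributions}
The main result is as follows.

\begin{thm}\label{t:decomp}
Every orbit-artinian persistence module is a direct sum of indecomposables with local endomorphism rings. In such a module, the union of any chain of direct summands is a direct summand.
\end{thm}

The theorem of \cite{BCB} has two notable extensions. One is the classical decomposition of $\Sigma$-pure-injective modules \cite[\S3.2]{CBlfp}, which is pointed out in \cite{BCB}. The other, due to Bauer, Gusel and Scoccola \cite{BGS}, concerns modules over $\R^n$ which are \emph{q-tame}, meaning that $M_p\to M_q$ has finite rank whenever $p$ is smaller than $q$ in every coordinate. They decompose such modules in the observable category, by passing to lower semicontinuous representatives; for $n=1$ see \cite{CCS,Schmahl}. These representatives are generated in finite rank. By Lemma~\ref{l:examples}, Theorem~\ref{t:decomp} applies to all $\Sigma$-pure-injective modules and to all modules generated in finite rank, over any small category.

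The closest results in module theory assume that $M$ is \emph{$\Sigma$-coperfect} over $\End(M)$, that is, every direct sum of copies of the spaces $M_x$ has the descending chain condition on cyclic $\End(M)$-submodules. Angeleri H\"ugel and Saor\'in \cite[\S2, Question 1]{AS} asked whether, for modules over a ring, this forces a \emph{perfect decomposition}, which in particular is a decomposition into modules with local endomorphism rings. They gave partial answers. Positselski and \v S\v tov\'i\v cek \cite{PS} gave a positive answer when $M$ is countably generated, when $\End(M)$ is commutative, and, using work of Roos, when $\End(M)$ is topologically coherent. The last of these can also be used to decompose modules generated in finite rank. Theorem~\ref{t:decomp} applies to modules outside all the classes mentioned so far (Remark~\ref{r:strict}); we do not claim that it contains the results of \cite{PS}.

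The cyclic $\End(M)$-submodules of $M_x$ are the spaces $\cO(m;\varnothing)$. Our second result shows that the sets $F$ cannot be omitted from Theorem~\ref{t:decomp}, and that the question of \cite{AS} has a negative answer.

\begin{thm}\label{t:counter}
Over any field there is a non-zero persistence module $M$, indexed by a poset of cardinality $\aleph_1$, such that every $M_x$ has countable dimension, $M$ is $\Sigma$-coperfect over $\End(M)$, and $M$ has no indecomposable direct summand.
\end{thm}

We then turn to structure theorems. In a product $T_1\times\dots\times T_n$ of totally ordered sets, a \emph{box} is a product of intervals, and a \emph{cube} is a subset $\{s_1,t_1\}\times\dots\times\{s_n,t_n\}$ with $s_j\le t_j$. A module is \emph{box-decomposable} if it is a direct sum of constant modules $k_B$ supported on boxes $B$.

\begin{thm}\label{t:box}
Let $M$ be a persistence module over a finite product of totally ordered sets, generated in finite rank. Then $M$ is box-decomposable if and only if its restriction to every cube is box-decomposable.
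\end{thm}

For $n=1$ the condition on cubes is automatic, so this extends \cite[Theorem 1.2]{BCB}. For $n=2$, Botnan, Lebovici and Oudot \cite{BLO} proved the pointwise finite-dimensional case under the assumption that every interval in either factor has a countable coinitial subset. They conjectured that this assumption is superfluous, and Theorem~\ref{t:box} confirms it. For $n\ge3$, Lebovici, Lerch and Oudot \cite{LLO} proved a criterion of this kind for pointwise finite-dimensional modules and the smaller class of blocks.

Theorems 1.3 and 1.4 of \cite{BCB}, which build on work of Cochoy and Oudot \cite{CO}, admit the following common generalization. The terminology is recalled in Section~\ref{s:middle}.

\begin{thm}\label{t:block}
Let $\Omega$ be a convex subset of a product of two totally ordered sets. Every middle exact module over $\Omega$ which is generated in finite rank is a direct sum of modules $k_I$, where each $I$ is a connected component of $B\cap\Omega$ for some block $B$.
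\end{thm}

It follows that the open interlevel set homology of every continuous function on a compact polyhedron decomposes into blocks (Corollary~\ref{c:interlevel}).

\begin{rem}
Several of our tools are borrowed. Orbit spaces are particular matrix subgroups in the sense of Zimmermann. The proofs of Lemmas~\ref{l:examples}(2) and~\ref{l:compact} adapt standard arguments about such subgroups, for which see \cite{HZ}. In place of Fitting's lemma we use a linear version of the argument by which Ellis \cite{Ellis} and Numakura \cite{Numakura} find idempotents in compact semigroups. The passage from chains of summands to an indecomposable decomposition is also standard \cite[Chapter 2]{MM}. Theorem~\ref{t:counter} exploits a failure of exactness of uncountable inverse limits, a phenomenon familiar from \cite{HS}.
\end{rem}

\section{Preliminaries}
Submodules, sums and products of persistence modules are formed pointwise. By Azumaya's theorem \cite{Azumaya}, a decomposition into modules with local endomorphism rings is unique up to isomorphism and reordering. We begin with three sources of orbit-artinian modules.

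\begin{lem}\label{l:examples}
Let $M$ be a persistence module and $E=\End(M)$. Each of the following conditions implies that $M$ is orbit-artinian.
\begin{enumerate}
\item For each element $m$, the $E$-module $Em$ is artinian. This holds if $M$ is generated in finite rank.
\item $M$ is $\Sigma$-pure-injective.
\item Each $M_x$ has the descending chain condition on finitely generated $E$-submodules, and the annihilator in $E$ of each finite set of elements is a finitely generated left ideal.
\end{enumerate}
\end{lem}
\begin{proof}
The space $\cO(m;F)$ is the $E$-submodule of $Em$ obtained by applying the annihilator of $F$ to $m$. This deals with (3) and the first part of (1). The image of a structure map is an $E$-submodule. Thus, if $M$ is generated in finite rank, every element lies in a finite-dimensional $E$-submodule.

In case (2) the pure embedding $M^{(\N)}\to M^{\N}$ has a retraction $r$. Suppose that the spaces $\cO_n=\cO(m_n;F_n)\subseteq M_x$ decrease strictly, and pick $u_n\in\cO_n\setminus\cO_{n+1}$. Put $u=(u_1,u_2,\dots)$ and $v_n=(0,\dots,0,u_{n+1},u_{n+2},\dots)$. All coordinates of $v_n$ lie in $\cO_{n+1}$, so some morphism $M\to M^\N$ kills $F_{n+1}$ and sends $m_{n+1}$ to $v_n$. Composing with $r$ and the $n$th projection $\pi_n$ shows that $\pi_nr(v_n)\in\cO_{n+1}$. Hence $\pi_nr(u)=u_n+\pi_nr(v_n)\ne0$ for all $n$. This is impossible, as $r(u)$ lies in the direct sum.
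\end{proof}

\begin{rem}\label{r:strict}
Over $\R$, the module $M'=\bigoplus_{n\ge1}k_{(-1/n,1/n)}^{\oplus 2}$ is generated in finite rank and has a non-commutative endomorphism ring. It is not $\Sigma$-pure-injective, since the kernels of the maps $M'_0\to M'_{1/n}$ form a strictly descending chain of matrix subgroups.

Next take the algebra $A=k\oplus V$, where $V^2=0$ and $\dim V=\infty$. View it as a module $M''$ over the free monoid on a basis of $V$. Its endomorphism ring is $A$, which is discrete in the finite topology and not coherent. Its orbit spaces are among $A$, $V$, the lines in $V$, and $0$. So $M''$ is orbit-artinian, although it fails (1) and (3).

Over a disjoint union of categories, orbit spaces are computed in each component separately. Taking uncountably many components carrying $M'$, and one carrying $M''$, gives an orbit-artinian module in none of the classes previously treated in \cite{BGS,BCB,CBlfp,PS} and listed in the introduction.
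\end{rem}

\subsection{Posets}
For a module over a poset $P$ and $p\le q$, write $M_{qp}\colon M_p\to M_q$ for the structure map. A subset $B\subseteq P$ is \emph{convex} if it contains every point lying between two of its points. It is an \emph{ideal} if it is closed downwards, and a \emph{filter} if it is closed upwards. Its \emph{components} are the classes of the equivalence relation on $B$ generated by comparability. An \emph{interval} is a convex set with exactly one component.

For $B$ convex, $k_B$ denotes the module with value $k$ on $B$, value zero elsewhere, and identity maps within $B$. It is the direct sum of the \emph{interval modules} $k_I$ over the components $I$ of $B$, and $\End(k_I)=k$.

The Crawley--J\'onsson--Warfield theorem \cite[Theorem 26.5]{AF} says that if a module over a ring is a direct sum of countably generated modules with local endomorphism rings, then so is each of its direct summands. Applying this and Azumaya's theorem to the incidence algebra of a finite poset gives the following.

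\begin{lem}\label{l:CJW}
Over a finite poset, every summand of a direct sum $\bigoplus_\lambda k_{I_\lambda}$ of interval modules is a direct sum of modules isomorphic to some of the $k_{I_\lambda}$.
\end{lem}

\section{Decomposition}
This section contains the proofs of Theorems~\ref{t:decomp} and~\ref{t:counter}. Throughout, $E=\End(M)$.

\subsection{Orbit-artinian modules}
Let $M$ be orbit-artinian. Then every non-empty downward directed family of orbit spaces in $M_x$ has a least member.

An \emph{affine subspace} of $E$ is a coset $A=\theta+L$ of a $k$-subspace $L$, called its \emph{direction}. In particular it is non-empty. The \emph{closure} $\overline A$ consists of the endomorphisms which agree with some member of $A$ on each finite set of elements, and $A$ is \emph{closed} if $A=\overline A$. We put
\[
L(m;F)=\{\theta(m)\mid \theta\in L,\ \theta|_F=0\}.
\]

\begin{lem}\label{l:compact}
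Let $(A_i)$ be a non-empty downward directed family of affine subspaces of $E$, with directions $L_i$. Suppose that for every element $m$ and every set $S$ of elements, there is a least member among the spaces $L_i(m;F)$, where $i$ is arbitrary and $F\subseteq S$ is finite. Then $\bigcap_i\overline{A_i}\ne\varnothing$.
\end{lem}
\begin{proof}
Well-order the elements of $M$ as $(m_\alpha)$. We choose values $n_\alpha$ by recursion, so that any finitely many of the equations $\theta(m_\alpha)=n_\alpha$ have a common solution in each $A_i$.

Suppose that $n_\beta$ has been chosen for $\beta<\alpha$, and let $S=\{m_\beta\mid\beta<\alpha\}$. For finite $F\subseteq S$, let $V(i,F)$ be the set of vectors $\theta(m_\alpha)$, where $\theta\in A_i$ takes the chosen values on $F$. It is a coset of $L_i(m_\alpha;F)$. Choose $(i_0,F_0)$ for which this subspace is least. Given $(i,F)$, take $j$ with $A_j\subseteq A_i\cap A_{i_0}$. Then
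\[
V(j,F\cup F_0)\subseteq V(i_0,F_0)\cap V(i,F).
\]
The sets $V(j,F\cup F_0)$ and $V(i_0,F_0)$ are cosets of the same subspace, so they coincide. Thus $V(i_0,F_0)$ lies in every $V(i,F)$, and we take $n_\alpha$ in it.

The resulting assignment $m_\alpha\mapsto n_\alpha$ agrees with an endomorphism on each finite set. Hence it is linear and natural. By construction it lies in every $\overline{A_i}$.
\end{proof}

\begin{lem}\label{l:chain}
The union $N$ of a chain of summands of $M$ is a summand.
\end{lem}
\begin{proof}
For a finite set $G$ of elements of $N$, let $A_G$ be the set of endomorphisms of $M$ which have image in $N$ and fix each element of $G$. It contains a projection onto a member of the chain, so it is an affine subspace. Its direction $L_G$ satisfies
\[
L_G(m;F)=\cO(m;F\cup G)\cap N_x\qquad(m\in M_x).
\]
The inclusion $\subseteq$ is clear. Conversely, if $\theta$ kills $F\cup G$ and $\theta(m)\in N_x$, compose $\theta$ with a projection onto a member of the chain containing $\theta(m)$.

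As $G$ and $F\subseteq S$ vary, the spaces $\cO(m;F\cup G)$ form a downward directed family. They therefore have a least member, and so do their intersections with $N_x$. Lemma~\ref{l:compact} gives an endomorphism in every $\overline{A_G}$. It has image in $N$ and is the identity on $N$.
\end{proof}

To obtain local endomorphism rings we need a supply of idempotents.

\begin{dfn}
An affine subspace of $E$ with direction $L$ is \emph{admissible} if it is closed and every $L(m;F)$ is an orbit space.
\end{dfn}

For example, $E$ itself is admissible.

\begin{lem}\label{l:admissible}
Admissible subspaces have the following properties.
\begin{enumerate}
\item If $A$ is admissible, then the set of members of $A$ taking prescribed values on a finite set $G$ of elements is empty or admissible.
\item The intersection of a non-empty downward directed family of admissible subspaces is admissible.
\item If $A$ is admissible and $\theta\in E$, then $A\theta$ is admissible, and so is $\{\varphi\in A\mid\varphi\theta=\psi\}$ for each $\psi\in A\theta$.
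\end{enumerate}
\end{lem}
\begin{proof}
(1) The set is closed. If it is non-empty, its direction $L'$ is related to the direction $L$ of $A$ by $L'(m;F)=L(m;F\cup G)$.

(2) By Lemma~\ref{l:compact}, every such family $(A_i)$ has non-empty intersection. The intersection is closed and has direction $L=\bigcap_iL_i$. Suppose that $n\in\bigcap_iL_i(m;F)$. Each $L_i$ is admissible, so the sets
\[
\{\theta\in L_i\mid\theta|_F=0,\ \theta(m)=n\}
\]
form a downward directed family of admissible subspaces by (1). They have a common member, and so $n\in L(m;F)$. Thus $L(m;F)=\bigcap_iL_i(m;F)$. This is the least of the orbit spaces $L_i(m;F)$.

(3) The direction of $A\theta$ is $L\theta$, and $(L\theta)(m;F)=L(\theta(m);\theta(F))$ is an orbit space. Let $\psi\in\overline{A\theta}$. For each finite $G$ the set
\[
\{\varphi\in A\mid\varphi(\theta(g))=\psi(g)\text{ for all }g\in G\}
\]
is non-empty, hence admissible by (1). The intersection of these sets is $\{\varphi\in A\mid\varphi\theta=\psi\}$, and it is admissible by (2). In particular it is non-empty, so $\psi\in A\theta$. Hence $A\theta$ is closed.
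\end{proof}

\begin{lem}\label{l:idempotent}
An admissible subspace which is closed under composition contains an idempotent.
\end{lem}
\begin{proof}
By Zorn's lemma and Lemma~\ref{l:admissible}(2), it contains a subspace $A$ which is minimal with these two properties. Take $\theta\in A$. Then $A\theta\subseteq A$ is admissible and closed under composition, so $A\theta=A$. In particular $\theta\in A\theta$. The set $\{\varphi\in A\mid\varphi\theta=\theta\}$ is therefore admissible. It too is closed under composition, so it equals $A$. Hence $\theta^2=\theta$.
\end{proof}

\begin{lem}\label{l:local}
Every indecomposable summand $N$ of $M$ has a local endomorphism ring.
\end{lem}
\begin{proof}
Let $e\in E$ be a projection onto $N$, and identify $\End(N)$ with $R=eEe$. Fix $x$ with $N_x\neq0$, and choose $0\ne m\in N_x$ with $Em=\cO(m;\varnothing)$ minimal among such choices. If $0\ne m'\in Rm$, then $Em'=Em$, and hence $m\in Rm'$. Thus $Rm$ is simple, and the annihilator $\mathfrak m$ of $m$ in $R$ is a maximal left ideal.

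Let $\rho\in\mathfrak m$ and $\theta=e-\rho$. The set $A=\{\varphi\in E\mid\varphi(m)=m\}$ is admissible, is closed under composition, and contains $\theta$. So $A\theta$ is admissible and closed under composition, and it contains an idempotent $f=\varphi\theta$. Since $fe=f$, the element $ef$ is an idempotent in $R$. It fixes $m$, so it equals $e$, as $N$ is indecomposable. Therefore $(e\varphi e)\theta=e$.

We have shown that $e-\rho$ is left invertible in $R$ for all $\rho\in\mathfrak m$. Thus the maximal left ideal $\mathfrak m$ lies in the Jacobson radical, and $R$ is local.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:decomp}]
The second assertion is Lemma~\ref{l:chain}. We check that any non-zero summand $K$ of $M$ has an indecomposable summand. Pick a non-zero element $m$ of $K$. By Lemma~\ref{l:chain} and Zorn's lemma, there is a summand $N$ of $K$ which is maximal among those not containing $m$. Write $K=N\oplus N'$, so that $N'\ne0$. If $N'=N_1\oplus N_2$ with both terms non-zero, then $m$ lies in $(N\oplus N_1)\cap(N\oplus N_2)=N$, which is false. Hence $N'$ is indecomposable.

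The same two lemmas give a maximal set of indecomposable submodules of $M$ whose sum is direct and is a summand. A complement to this sum has no indecomposable summand, so it is zero. Lemma~\ref{l:local} completes the proof.
\end{proof}

\subsection{A module with no indecomposable summand}
We now construct the module in Theorem~\ref{t:counter}. The only set-theoretic input is the following fact of ZFC, from the usual construction of an Aronszajn tree \cite[Chapter II, proof of Theorem 5.9]{Kunen}. There are injective maps $f_\alpha\colon\alpha\to\{1,2,\dots\}$, for $\alpha<\omega_1$, such that $f_\beta|_\alpha$ and $f_\alpha$ differ at only finitely many points whenever $\alpha<\beta$.

Let $N_\alpha$ be the space of finitely supported functions $\alpha\times\Q\to k$. We abbreviate the restriction of a function $v$ to $\alpha\times\Q$ as $v|_\alpha$. For $x\in\Q$, let $c_{x,\alpha}\colon\alpha\times\Q\to k$ be the indicator function of
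\[
\{(\xi,\,x+1/f_\alpha(\xi))\mid\xi<\alpha\}.
\]
Then $c_{x,\beta}|_\alpha-c_{x,\alpha}\in N_\alpha$ for $\alpha<\beta$.

We first define $M$ on a quiver. The vertices are the numbers $y\in\Q$ and the pairs $(x,\alpha)\in\Q\times\omega_1$, with spaces
\[
M_y=k,\qquad M_{x,\alpha}=\{(\lambda,v)\in k\oplus k^{\alpha\times\Q}\mid v-\lambda c_{x,\alpha}\in N_\alpha\}.
\]
These have countable dimension. There are three kinds of arrows:
\begin{enumerate}
\item[(a)] an arrow $(x,\alpha)\to x$, acting by $(\lambda,v)\mapsto\lambda$;
\item[(b)] for each $y\in\Q$ and $\xi<\alpha$, an arrow $y\to(x,\alpha)$, sending $1$ to $(0,\delta_{\xi,y})$, where $\delta_{\xi,y}$ is the indicator function of $(\xi,y)$;
\item[(c)] for $\alpha<\beta$, an arrow $(x,\beta)\to(x,\alpha)$, acting by $(\lambda,v)\mapsto(\lambda,v|_\alpha)$.
\end{enumerate}
For a function $q\colon\Q\to k$, we write $(qv)(\xi,y)=q(y)v(\xi,y)$.

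\begin{lem}\label{l:end}
The endomorphisms of $M$ correspond bijectively to the pairs $(q,w)$, where $q\colon\Q\to k$ and $w=(w_x\colon\omega_1\times\Q\to k)_{x\in\Q}$ satisfy
\begin{equation}\label{eq:end}
w_x|_\alpha+(q-q(x))c_{x,\alpha}\in N_\alpha\qquad\text{for all }x,\alpha.
\end{equation}
The pair acts on $M_y$ as the scalar $q(y)$, and on $M_{x,\alpha}$ by
\[
(\lambda,v)\mapsto(q(x)\lambda,\ qv+\lambda w_x|_\alpha).
\]
\end{lem}
\begin{proof}
Condition \eqref{eq:end} says exactly that the displayed map preserves $M_{x,\alpha}$, and the maps commute with all the arrows.

Conversely, let $\theta$ be an endomorphism, acting on $M_y$ as $q(y)$. The arrows (b) give $\theta(0,v)=(0,qv)$ for $v\in N_\alpha$. The arrows (a) give $\theta(1,c_{x,\alpha})=(q(x),qc_{x,\alpha}+w_{x,\alpha})$ for a unique function $w_{x,\alpha}$. By linearity, $\theta(\lambda,v)=(q(x)\lambda,qv+\lambda w_{x,\alpha})$ on $M_{x,\alpha}$. The arrows (c) give $w_{x,\beta}|_\alpha=w_{x,\alpha}$, so these functions are the restrictions of a unique $w_x$.
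\end{proof}

Let $\pi\colon E\to k^{\Q}$ be the ring homomorphism $(q,w)\mapsto q$, and let $H$ be its kernel. The formula for the action shows that $H^2=0$.

\begin{lem}\label{l:image}
The image of $\pi$ contains every function which is locally constant for the usual topology on $\Q$. It does not contain the indicator function of any point.
\end{lem}
\begin{proof}
If $q$ is locally constant, then $q(x+1/n)=q(x)$ for all large $n$. Since $f_\alpha$ is injective, $(q,0)$ satisfies \eqref{eq:end}.

Suppose that $(q,w)\in E$, where $q$ is the indicator function of $x$. Then \eqref{eq:end} gives $w_x|_\alpha-c_{x,\alpha}\in N_\alpha$ for all $\alpha$. For fixed $y$, the function $c_{x,\alpha}(-,y)$ is non-zero at no more than one point. So the set $\{\xi\mid w_x(\xi,y)\ne0\}$ has finite intersection with every $\alpha<\omega_1$. Since countable subsets of $\omega_1$ are bounded, this set is finite. Hence $w_x$ has countable support, contained in $\alpha\times\Q$ for some $\alpha<\omega_1$. But then $w_x|_{\alpha+\omega}-c_{x,\alpha+\omega}$ has infinite support, a contradiction.
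\end{proof}

\begin{lem}\label{l:coperfect}
Let $Z$ be any direct sum of copies of the spaces $M_y$ and $M_{x,\alpha}$. Then $Z$ has the descending chain condition on cyclic $E$-submodules.
\end{lem}
\begin{proof}
We first show that $Ez/Hz$ is finite-dimensional for $z\in Z$. Consider the finitely many non-zero components of $z$, and choose $\beta<\omega_1$ larger than all the ordinals $\alpha$ which occur. Each component in a space $M_{x,\alpha}$ has the form $(\lambda,\lambda c_{x,\beta}|_\alpha+n)$ with $n\in N_\alpha$. Choose a finite set $Y\subseteq\Q$ containing each such $x$, the second coordinates of the support of each such $n$, and each $y$ for which $z$ has a non-zero component in a copy of $M_y$.

Suppose that $\theta=(q,w)$ satisfies $q|_Y=0$. For $x\in Y$, let $w'_x$ be $w_x|_\beta+qc_{x,\beta}$, extended by zero to $\omega_1\times\Q$. It has finite support by \eqref{eq:end}. Put $w'_x=0$ for $x\notin Y$. Then $(0,w')\in H$. Both $\theta$ and $(0,w')$ kill the components of $z$ in the spaces $M_y$, and both send $(\lambda,\lambda c_{x,\beta}|_\alpha+n)$ to $(0,\lambda w'_x|_\alpha)$. Thus $\theta z\in Hz$, and it follows that $\dim Ez/Hz\le|Y|$.

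Now let $Z_1\supseteq Z_2\supseteq\cdots$ be cyclic submodules. As $Z_1/HZ_1$ is finite-dimensional, there is a $j$ such that $Z_i+HZ_1$ is constant for $i\ge j$. Multiplying by $H$ and using $H^2=0$ gives $HZ_i=HZ_j$ for $i\ge j$. Hence these $Z_i$ lie between $HZ_j$ and $Z_j$. Since $Z_j/HZ_j$ is finite-dimensional, the chain stabilizes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:counter}]
Let $e\in E$ be a non-zero idempotent. Since $H^2=0$, its image $\pi(e)$ is the indicator function of a non-empty set. By Lemma~\ref{l:image} this set contains two points $x<y$. Choose an irrational $r$ between them. By the same lemma, some $g\in E$ maps to the indicator function of $\Q\cap(-\infty,r)$.

Put $a=ege$. Then $a^2-a\in H$, so $(a^2-a)^2=0$, and $b=3a^2-2a^3$ is an idempotent of $eEe$ with $\pi(b)=\pi(a)$. This function is $1$ at $x$ and $0$ at $y$, so $b\ne0,e$. Hence the summand $eM$ is decomposable. Together with Lemma~\ref{l:coperfect}, this proves the theorem for the quiver.

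To pass to a poset, take as points the vertices and arrows of the quiver, and place each arrow $i\to j$ below its two distinct endpoints. Assign to it the space $M_i$, with the identity map to $M_i$ and the given map to $M_j$. The poset has cardinality $\aleph_1$. Neither the endomorphism ring nor the collection of $E$-modules which occur has changed.
\end{proof}

\begin{rem}
Extend each structure map, including the identities, by zero to an operator on $\bigoplus_pM_p$. Then $\bigoplus_pM_p$ is a module over the unital algebra generated by these operators, and its endomorphism ring is $E$. So the question of \cite{AS} has a negative answer in its original setting of modules over a ring.
\end{rem}

\section{Decomposition into interval modules}
Let $P$ be a poset. We show that, for modules generated in finite rank, interval decompositions can be detected on finite subsets of $P$. We shall use the following fact. A system of linear equations over $k$, each involving finitely many unknowns, is solvable if every finite subsystem is solvable. Indeed, it is unsolvable only if $0=1$ is a linear combination of its equations.

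\begin{lem}\label{l:global}
Let $M\colon P\to\cvec$ be generated in finite rank, and let $I$ be an interval containing points $a\le b$ such that $M_{ba}$ has finite rank. If $k_I|_G$ is isomorphic to a summand of $M|_G$ for every finite $G\subseteq P$, then $k_I$ is isomorphic to a summand of $M$.
\end{lem}
\begin{proof}
\textbf{Step 1: Maps of finite rank inside $I$.} Call $p\in I$ \emph{good} if $M_{pq}$ has finite rank for some $q\le p$ in $I$. The point $b$ is good, and a point of $I$ above a good point is good. We show that the same holds below a good point.

Let $p\le c$ and $q\le c$ in $I$, with $M_{cq}$ of finite rank. The space $W=\Ima M_{cq}\cap\Ima M_{cp}$ is finite-dimensional. Since $M$ is generated in finite rank, there are $q_1,\dots,q_r\le p$ in $P$ such that each $M_{pq_j}$ has finite rank and $W\subseteq\sum_j\Ima M_{cq_j}$. Let $G=\{p,q,c,q_1,\dots,q_r\}$, and choose $s\colon k_I|_G\to M|_G$ with a retraction $t$. Then $s_c(1)\in W$ and $t_cs_c(1)=1$, so $t_cM_{cq_j}\ne0$ for some $j$. This map factors through $(k_I)_{q_j}$. Hence $q_j\in I$, and $p$ is good.

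As $I$ is connected, all its points are good. For each $p\in I$ fix $q(p)\le p$ in $I$ such that $U_p=\Ima M_{p,q(p)}$ is finite-dimensional.

\textbf{Step 2: Fixing the values at $b$.} For finite $G$ containing $b$ and $q(b)$, consider the subspaces
\begin{align*}
X_G&=\{s_b(1)\mid s\in\Hom(k_I|_G,M|_G)\}\subseteq U_b,\\
Y_G&=\{t_b|_{U_b}\mid t\in\Hom(M|_G,k_I|_G)\}\subseteq U_b^*.
\end{align*}
They are finite-dimensional and decrease as $G$ grows. Hence both are constant for $G$ containing some $G_0$. A splitting over $G_0$ gives $u\in X_{G_0}$ and $\lambda\in Y_{G_0}$ with $\lambda(u)=1$.

\textbf{Step 3: Constructing the splitting.} We seek vectors $u_p\in U_p$, for $p\in I$, with $u_b=u$ and
\[
M_{cp}(u_p)=\begin{cases}u_c&(c\in I)\\0&(c\notin I)\end{cases}
\qquad\text{for all }c\ge p.
\]
These are linear equations in the coordinates of the $u_p$, each involving finitely many unknowns. Given finitely many of them, choose a finite $G\supseteq G_0$ containing all the points involved, together with $q(p)$ for each such point $p\in I$. Since $u\in X_G$, there is a morphism $k_I|_G\to M|_G$ with value $u$ at $b$. Its value at each point $p\in I$ involved lies in $U_p$, so it solves the given equations. Hence the whole system is solvable, and we obtain $s\colon k_I\to M$ with $s_b(1)=u$.

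Next regard the scalars $t_p(v)$, for $p\in I$ and $v\in M_p$, as unknowns. The requirement that they define a morphism $t\colon M\to k_I$ with $t_b|_{U_b}=\lambda$ is a system of linear equations of the same kind. Its finite subsystems are solvable because $\lambda\in Y_G$ for all $G\supseteq G_0$. So $t$ exists. The endomorphism $ts$ of $k_I$ is the identity at $b$, and therefore everywhere.
\end{proof}

We give the set of subsets of $P$ the product topology of $\{0,1\}^P$, which is compact. The convex subsets form a closed family, and so do the ideals and the filters.

\begin{thm}\label{t:finite}
Let $\cB$ be a closed family of convex subsets of $P$, and let $M\colon P\to\cvec$ be generated in finite rank. Suppose that for each finite $G\subseteq P$, the restriction $M|_G$ is a direct sum of modules $k_{B\cap G}$ with $B\in\cB$. Then $M$ is a direct sum of modules $k_I$, where each $I$ is a component of a member of $\cB$.
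\end{thm}
\begin{proof}
By Theorem~\ref{t:decomp} and Lemma~\ref{l:examples}, it is enough to identify an indecomposable summand $N$ of $M$. Projecting onto $N$ shows that it is generated in finite rank. So there are $a\le b$ with $N_{ba}$ non-zero and of finite rank.

For finite $G\supseteq\{a,b\}$, let $\cB_G$ be the set of $B\in\cB$ containing $a$ and $b$ for which $k_J$ is isomorphic to a summand of $N|_G$, where $J$ is the component of $a$ in $B\cap G$. By Lemma~\ref{l:CJW}, $N|_G$ is a direct sum of interval modules supported on components of sets $B\cap G$ with $B\in\cB$. One of these components contains $a$ and $b$, since $N_{ba}\ne0$. Thus $\cB_G\ne\varnothing$.

Whether a member $B$ of $\cB$ lies in $\cB_G$ depends only on $B\cap G$, so $\cB_G$ is closed. If $G\subseteq G'$, and $J,J'$ are the corresponding components, then $J$ is a component of $J'\cap G$. Hence $\cB_{G'}\subseteq\cB_G$. By compactness some $B$ lies in every $\cB_G$.

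Let $I$ be the component of $a$ in $B$. Given a finite $G$, enlarge it to a finite $G'\supseteq\{a,b\}$ containing zigzags in $I$ from $a$ to all points of $I\cap G$. The component $J'$ of $a$ in $B\cap G'$ then satisfies $J'\cap G=I\cap G$. Thus $k_I|_G$ is isomorphic to a summand of $N|_G$. By Lemma~\ref{l:global}, $N\cong k_I$.
\end{proof}

\begin{cor}
A module over a poset which is generated in finite rank is a direct sum of interval modules if and only if the same is true of its restriction to each finite subset.
\end{cor}
\begin{proof}
Restrictions of interval modules are direct sums of interval modules. For the converse, let $\cB$ consist of all convex subsets. An interval of $G$ is the intersection of $G$ with its convex hull in $P$, so Theorem~\ref{t:finite} applies.
\end{proof}

\section{Decomposition into box modules}
It remains to prove Theorems~\ref{t:box} and~\ref{t:block}. In view of Theorem~\ref{t:finite}, the work takes place on finite grids, but with vector spaces of arbitrary dimension.

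A morphism $f$ in an abelian category is \emph{regular} if $fgf=f$ for some $g$. The next lemma is an analogue of the criteria of Luo and Henselman-Petrusek \cite{LH} and Upegui Keagy \cite{UK}, who decompose persistence modules over rings when the structure maps have projective cokernels.

\begin{lem}\label{l:regular}
Let $X=(X_1\to\dots\to X_r)$ be a sequence in an abelian category, all of whose composites $f_{ji}\colon X_i\to X_j$, for $i\le j$, are regular. Then $X$ is a finite direct sum of sequences $Y[i,j]$, where $Y[i,j]$ has an object $Y$ in positions $i,\dots,j$, with identity maps between them, and is zero elsewhere.
\end{lem}
\begin{proof}
We use induction on the number of pairs $i\le j$ with $f_{ji}\ne0$. If there are none, then $X=0$. Otherwise choose such a pair with $j-i$ maximal. Factor $f=f_{ji}$ as an epimorphism $\pi\colon X_i\to Y$ followed by a monomorphism $\iota\colon Y\to X_j$. If $fgf=f$, then $\pi g\iota=1_Y$. For $i\le l\le j$ put
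\[
s_l=f_{li}\,g\,\iota\colon Y\to X_l,\qquad t_l=\pi\,g\,f_{jl}\colon X_l\to Y.
\]
By maximality, $f_{j+1,i}$ and $f_{j,i-1}$ vanish whenever they are defined. Hence these maps give morphisms $s\colon Y[i,j]\to X$ and $t\colon X\to Y[i,j]$. Moreover $t_ls_l=(\pi g\iota)^2=1_Y$, so $X\cong Y[i,j]\oplus\Ker t$.

The composites in $\Ker t$ are direct summands of those in $X$. They are therefore regular, and they vanish whenever those of $X$ do. In addition, the composite from $i$ to $j$ vanishes, since $t_i=\pi$. The inductive hypothesis applies to $\Ker t$.
\end{proof}

\begin{lem}\label{l:grid}
Let $T_1,\dots,T_n$ be finite totally ordered sets. If a module $M$ over their product is box-decomposable on each cube, then it is box-decomposable.
\end{lem}
\begin{proof}
We use induction on $\sum_j|T_j|$. If every factor has at most two points there is nothing to prove. Otherwise, say $|T_1|>2$, and let $P'$ be the product of the remaining factors. View $M$ as a sequence of $P'$-modules $X_s$, indexed by $s\in T_1$.

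For $s\le t$, the restriction of $M$ to $\{s,t\}\times P'$ is box-decomposable by induction. Thus each $X_s$ is box-decomposable, and $X_s\to X_t$ is a direct sum of identity maps and zero maps. In particular this morphism is regular. By Lemma~\ref{l:regular}, $M$ is a direct sum of modules $Y[s,t]$. Here $Y$ is a summand of $X_s$, so it is box-decomposable by Lemma~\ref{l:CJW}. Hence so is $Y[s,t]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:box}]
A box meets a cube in a box or in the empty set, so the condition is necessary.

For sufficiency, let $\cB$ consist of the boxes and the empty set. It is the image of a compact space under the continuous map $(I_1,\dots,I_n)\mapsto I_1\times\dots\times I_n$, defined on tuples of convex subsets. Hence $\cB$ is closed. Every finite set lies in a product of finite subsets of the $T_j$, and each box of this smaller product is cut out by a box of the whole product. Lemma~\ref{l:grid} therefore verifies the hypothesis of Theorem~\ref{t:finite}. Boxes are connected, and the result follows.
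\end{proof}

\subsection{Middle exact modules on convex sets}\label{s:middle}
Let $S$ and $T$ be totally ordered, and let $\Omega\subseteq S\times T$ be convex.

\begin{dfn}
A module $M$ over $\Omega$ is \emph{middle exact} if the natural map $M_a\to M_b\times_{M_d}M_c$ is surjective for all points $a=(x,y)$, $b=(x,y')$, $c=(x',y)$ and $d=(x',y')$ of $\Omega$ with $a\le d$. A box $I\times J\subseteq S\times T$ is a \emph{block} if $I$ and $J$ are both ideals, or are both filters, or if $I=S$, or if $J=T$.
\end{dfn}

These definitions agree with those in \cite{BCB}.

\begin{lem}\label{l:blockgrid}
If $S$ and $T$ are finite, every middle exact module over $S\times T$ is a direct sum of modules $k_B$ with $B$ a block.
\end{lem}
\begin{proof}
Consider a square with distinct corners $a,b,c,d$. Write $M_b=K_b\oplus V_b$ and $M_c=K_c\oplus V_c$, where $K_b$ and $K_c$ are the kernels of the maps to $M_d$. Identify $V_b$ and $V_c$ with subspaces of $M_d$. The pullback is $K_b\oplus K_c\oplus(V_b\cap V_c)$. By middle exactness, $M_a$ is the direct sum of a copy of the pullback and a subspace killed by both maps. Choose a basis of $M_d$ containing bases of $V_b\cap V_c$, $V_b$ and $V_c$. This decomposes the square into interval modules with supports among
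\[
\{a\},\ \{a,b\},\ \{a,c\},\ \{a,b,c,d\},\ \{b,d\},\ \{c,d\},\ \{d\}.
\]
All of these are boxes. On a degenerate square every module is box-decomposable. By Lemma~\ref{l:grid}, $M$ is a direct sum of modules $k_{I\times J}$, and each of them is middle exact.

Suppose that $I$ is not an ideal and $J$ is not a filter. Then some square meets $I\times J$ in its corner $c$ alone, contrary to middle exactness. So $I$ is an ideal or $J$ is a filter. By symmetry, $I$ is a filter or $J$ is an ideal. The four resulting possibilities are the four types of block.
\end{proof}

The next lemma adapts the extension by kernels and cokernels used for zigzags in \cite[\S5.1]{BCB}.

\begin{lem}\label{l:extend}
If $S$ and $T$ are finite, every middle exact module over $\Omega$ extends to a middle exact module over $S\times T$.
\end{lem}
\begin{proof}
A convex set containing $a\le d$ contains the whole rectangle between them. Hence a module on it is specified by maps along its unit edges which commute on its unit squares. It is middle exact as soon as it is so on unit squares. Indeed, given two adjacent middle exact rectangles, a compatible pair of vectors for their union can be lifted through one and then through the other.

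We may assume that $\Omega$ is non-empty and proper. It suffices to extend $M$ to a convex set with one more point. Since $S\times T$ is connected, $\Omega$ is not both a filter and an ideal.

Suppose that it is not a filter. Choose $p$ minimal among the points outside $\Omega$ which lie above a point of $\Omega$. By convexity no point of $\Omega$ lies above $p$, and by minimality $\Omega\cup\{p\}$ is convex. There is at most one new unit square, and it has top corner $p$. If it exists, define $M_p$ as the pushout of the other three corners, which makes the square middle exact. Otherwise put $M_p=0$.

If $\Omega$ is not an ideal, choose $p$ maximal among the points outside $\Omega$ which lie below a point of $\Omega$, and argue in the same way with a pullback.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:block}]
Let $\cB$ consist of the sets $B\cap\Omega$, where $B$ is a block or is empty. Each of the four types of block gives a continuous image of a compact space, so $\cB$ is closed.

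A finite subset of $\Omega$ lies in a finite grid $G=S'\times T'$, and $\Omega\cap G$ is convex in $G$. By Lemmas~\ref{l:extend} and~\ref{l:blockgrid}, $M|_{\Omega\cap G}$ is a direct sum of modules $k_{B'\cap\Omega}$, with $B'$ a block of $G$. Each $B'$ is the intersection of $G$ with a block of $S\times T$. Now apply Theorem~\ref{t:finite}.
\end{proof}

If $\Omega$ is a filter, then $B\cap\Omega$ is closed under coordinatewise maxima, so it has at most one component. In that case the summands are the modules $k_{B\cap\Omega}$ themselves. This covers the full product and the two triangular regions considered in \cite{BCB}.

\subsection{Interlevel sets}
We finish with the example from the introduction. For proper functions on polyhedra, it removes the finite-dimensionality assumption from \cite[Corollary 9.4]{CO}. Let $\Omega=\{(-s,t)\in\R^2\mid s<t\}$.

\begin{cor}\label{c:interlevel}
Let $X$ be the realization of a locally finite simplicial complex, and let $h\colon X\to\R$ be continuous and proper. For each $i\ge0$, the module over $\Omega$ given by the singular homology groups $M_{(-s,t)}=\mathrm H_i(h^{-1}(s,t);k)$ is a direct sum of modules $k_{B\cap\Omega}$, with $B\subseteq\R^2$ a block.
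\end{cor}
\begin{proof}
The Mayer--Vietoris sequence shows that $M$ is middle exact. A cycle in $h^{-1}(s,t)$ has compact support, so it lies in $h^{-1}(s',t')$ for some $s<s'<t'<t$. The compact set $K=h^{-1}[s',t']$ lies in a finite subcomplex. After this subcomplex has been subdivided finely enough, the closed simplices meeting $K$ form a compact polyhedron inside $h^{-1}(s,t)$. The map $M_{(-s',t')}\to M_{(-s,t)}$ factors through the homology of this polyhedron, so it has finite rank. Thus $M$ is generated in finite rank, and Theorem~\ref{t:block} applies.
\end{proof}

\end{document}
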